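\documentclass[12pt,twoside,a4paper]{amsart}
\usepackage{amssymb}

\def\w{\wedge}
\def\dbar{\bar\partial}
\def\C{{\mathbb C}}
\def\Ok{{\mathcal O}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\A{{\mathcal A}}
\def\Sh{{\mathcal S}}
\def\D{{\mathcal D}}
\def\W{{\mathcal W}}
\def\Cu{{\mathcal C}}
\def\m{{\mathfrak m}}
\def\1{{\bf 1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{preremark}{Remark}
\newtheorem{preex}{Example}
\newenvironment{remark}{\begin{preremark}}{\qed\end{preremark}}
\newenvironment{ex}{\begin{preex}}{\qed\end{preex}}
\numberwithin{equation}{section}

\title[Residue criteria on arbitrary complex spaces]{Residue criteria for holomorphicity and $\dbar$-solvability on arbitrary complex spaces}
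\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Andersson's residue criterion for strong holomorphicity to all coherent sheaves on all complex spaces, and from functions to semi-meromorphic $(0,q)$-forms. This gives a canonical fine resolution by currents of any coherent sheaf. On a reduced space of pure dimension, we show that the criterion holds in every degree for all pseudomeromorphic forms with the standard extension property if and only if the space is Cohen-Macaulay. This answers a question of Andersson and Samuelsson.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be a coherent sheaf on a complex space $X$. Locally $X$ embeds in an open set $\Omega\subset\C^N$ in which $\supp\F$ has positive codimension, and there is a resolution
\begin{equation}\label{resol}
0\to\Ok(E_M)\stackrel{f_M}{\longrightarrow}\cdots\stackrel{f_2}{\longrightarrow}\Ok(E_1)\stackrel{f_1}{\longrightarrow}\Ok(E_0)\to\F\to0,
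\end{equation}
where the $E_j$ are trivial bundles with Hermitian metrics. We call such a choice of embedding, resolution and metrics a {\it presentation} of $\F$. Andersson and Wulcan, \cite{AW1}, associate with it a residue current $R=\sum R_j$, where $R_j$ has bidegree $(0,j)$ and values in $\Hom(E_0,E_j)$. A section $e$ of $\Ok(E_0)$ is zero in $\F$ precisely when $Re=0$. Moreover $\nabla R=0$, where $\nabla=f-\dbar$ and $f=\oplus f_j$.

A {\it meromorphic section} of $\F$ is locally a quotient $\phi=e/h$, where $e\in\F$ and $h$ is a nonzerodivisor on $\F$. We let $R\phi$ be the principal value $(1/h)Re$. A {\it semi-meromorphic form} is locally a finite sum of meromorphic sections times smooth $(0,*)$-forms. Generalizing a theorem of Tsikh, \cite{Ts}, on reduced complete intersections, Andersson proved the following in \cite{A}.
\smallskip

{\it Let $\F=\Ok/\I$, where all associated primes of $\I$ have the same dimension. Then a meromorphic $\phi$ is holomorphic exactly when $\nabla(R\phi)=0$.}
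\smallskip

Andersson and Samuelsson, \cite{AS}, made this criterion the starting point of a theory for the $\dbar$-equation on reduced spaces of pure dimension. They extended it to pseudomeromorphic functions and constructed a fine resolution of $\Ok_X$ by currents. Andersson and L\"ark\"ang, \cite{AL}, treated non-reduced spaces, and $p$-forms modulo torsion were treated in \cite{SK} and \cite{ALLS}. All these papers assume pure dimension, which excludes embedded components as well as components of different dimensions.

Our first result has no such assumption. Let $f^*$ be the Hermitian adjoint of $f$, and let $f^t$ be its transpose.

\begin{thm}\label{one}
Let $R$ come from a presentation of an arbitrary coherent sheaf $\F$.

\smallskip\noindent
(a) Let $T=\sum T_j$, where $T_j$ is a pseudomeromorphic $(0,j)$-current with values in $E_j$. Then $T=R\phi$ for a holomorphic section $\phi$ of $\F$ if and only if $\nabla T=0$ and $f^*T=0$.

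\smallskip\noindent
(b) For a meromorphic section $\phi$ of $\F$ the following are equivalent:
\begin{itemize}
\item[(1)] $\phi$ is holomorphic;
\item[(2)] $\nabla(R\phi)=0$;
\item[(3)] $\dbar(\xi R_j\phi)=0$ for all $j$ and all $\xi$ in a set of generators of $\Ker f^t_{j+1}$.
\end{itemize}
\end{thm}

For $\F=\Ok_X$ the $\xi R_j$ in (3) are finitely many scalar $\dbar$-closed currents, cf.\ \cite{A4}. Thus Tsikh's criterion survives in its original form on every complex space. Theorem~1.5 in \cite{A} uses only the lowest $j$, and needs a hypothesis on the pole set of $\phi$.

Our second result extends the criterion to all degrees. We say that $\F$ is {\it regular} at $x$ if $\F_x=0$, or if $\supp\F$ is smooth at $x$ and $\F_x$ is Cohen-Macaulay. The remaining points form a nowhere dense analytic subset of $\supp\F$. The {\it associated varieties} of $\F$ are the germs defined by the associated primes of its stalks.

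\begin{thm}\label{two}
Let $\F$ be any coherent sheaf on any complex space $X$. There are graded sheaves $\A\subset\Sh$ on $X$, which are modules over the smooth $(0,*)$-forms and depend only on $\F$, and for each presentation there is an injection $\phi\mapsto R\phi$ of $\Sh$ into the pseudomeromorphic currents, with the following properties.
\begin{itemize}
\item[(i)] $\Sh$ contains the semi-meromorphic forms with values in $\F$. The sheaf $\A$ contains the smooth ones, and consists of them wherever $\F$ is regular.
\item[(ii)] A section of $\Sh$ is determined by its restriction to the complement of any analytic set that contains no associated variety of $\F$.
\item[(iii)] Let $\phi\in\Sh^q$. If $q=0$, then $\nabla(R\phi)=0$ if and only if $\phi$ is holomorphic. If $q\ge1$, then $\nabla(R\phi)=0$ if and only if locally $R\phi=-\nabla(Ru)$ with $u\in\Sh^{q-1}$. The same $u$ works for all presentations.
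\item[(iv)] The formula $R\,\dbar\phi=-\nabla(R\phi)$ defines an operator $\dbar$ on $\A$, independent of the presentation, and
$$
0\to\F\to\A^0\stackrel{\dbar}{\to}\A^1\stackrel{\dbar}{\to}\cdots
$$
is a fine resolution.
\end{itemize}
\end{thm}

In particular $H^q(X,\F)=H^q(\A(X),\dbar)$ if $X$ is paracompact. Baran, \cite{Ba}, has constructed soft Dolbeault resolutions on arbitrary spaces by semi-simplicial methods. They depend on an atlas of embeddings and do not consist of currents.

It remains to ask whether (iii) holds for the largest natural class of forms. Let $X$ be reduced of pure dimension, and let $\W^q$ be the sheaf of pseudomeromorphic $(0,q)$-currents on $X$ with the standard extension property, SEP. For $\phi\in\W^q$ the product $R\phi$ is defined in \cite{AS}. Let $\D^q$ consist of those $\phi\in\W^q$ for which there is $\psi\in\W^{q+1}$ with $-\nabla(R\phi)=R\psi$ for all presentations of $\Ok_X$, and put $\dbar_X\phi=\psi$. This is the domain of the strong $\dbar$-operator of \cite{AS}. Andersson and Samuelsson leave open whether a $\dbar_X$-closed form has local primitives in this domain; see the discussion after Proposition~1.5 in \cite{AS}. They prove that it does when $X$ is a curve.

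\begin{thm}\label{three}
Let $X$ be reduced and of pure dimension. The complex $(\D,\dbar_X)$ is a resolution of $\Ok_X$ in a neighborhood of $x$ if and only if $X$ is Cohen-Macaulay at $x$.
\end{thm}

\begin{remark}
We use all presentations so that $\D$ is intrinsic. At Cohen-Macaulay points a single presentation defines the same complex. Example~\ref{single} shows that the answer to the question is still negative in general if only one presentation is used. We do not determine which individual presentations of a space that is not Cohen-Macaulay give an exact complex.
\end{remark}

Generating $\A$ by iterated Koppelman operators, and controlling the iterated kernels by the dimension principle, are ideas from \cite{AS}. The earlier constructions identify a form by its values at generic points of $X$, and this is impossible when there are embedded components. We use instead an identity, Proposition~\ref{key}, that recovers $R'\phi$ from $R\phi$ for any two presentations.

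\section{Residue currents and a uniqueness lemma}

We recall some properties of pseudomeromorphic currents from \cite{AW2}, \cite{AS} and \cite{AW3}. The class is preserved by $\dbar$, by multiplication by smooth forms, by tensor products, and by direct images under modifications and under projections that are proper on the support. Let $V=\{h=0\}$ for a holomorphic tuple $h$, and let $\chi_\epsilon=\chi(|h|^2/\epsilon)$, where $\chi$ is smooth, $0$ near $0$, and $1$ near $\infty$. Then
$$
\1_VT=\lim_{\epsilon\to0}(1-\chi_\epsilon)T
$$
is pseudomeromorphic. This operation commutes with smooth factors and direct images, and $\1_{V\times Y}(T\otimes\tau)=\1_VT\otimes\tau$. We say that $T$ has {\it no mass} on $V$ if $\1_VT=0$. The SEP on a variety means no mass on its nowhere dense analytic subsets.

If $T$ has support on $V$, then $\bar hT=0$ and $d\bar h\w T=0$. If in addition $T$ has bidegree $(*,q)$ with $q<\codim V$, then $T=0$. This is the {\it dimension principle}.

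An {\it almost semi-meromorphic} form $a$ is the direct image of a semi-meromorphic form under a modification. If $a$ is smooth outside $V$, then $a\w T=\lim\chi_\epsilon a\w T$ is the unique pseudomeromorphic extension of the product that has no mass on $V$. Multiplication by $a$ commutes with all $\1_W$; see Theorem~4.8 and Proposition~4.9 in \cite{AW3}.

\begin{lma}\label{moments}
Let $G\subset\C^n_z$ be open and let $\pi\colon G\times\C^p_w\to G$ be the projection. Let $T$ be a pseudomeromorphic $(0,*)$-current supported on an analytic set $V$ on which $\pi$ is proper. If $\pi_*(w^\gamma T\w dw)=0$ for all multiindices $\gamma$, then $T=0$.
\end{lma}

\begin{proof}
We use induction on $\dim\pi(V)$. Outside an analytic subset of $\pi(V)$ of smaller dimension, $V$ is locally contained in finitely many disjoint graphs $w=a_i(z)$. Let $T_i$ be the part of $T$ on the $i$th graph and put $t=w-a_i(z)$. Then $T_i$ is annihilated by $\bar t$, by $d\bar t$, and by the monomials $t^\gamma$ of high degree. By Taylor's formula it is determined by the currents $\pi_*(t^\gamma T_i\w dw)$. By interpolation, $t^\gamma T_i=QT$ for a polynomial $Q$ in $w$ with coefficients holomorphic in $z$. Hence $T_i=0$, and $T$ is supported over the smaller set.
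\end{proof}

Locally in $z$, the current $T$ is annihilated by a monic polynomial in each $w_i$. So finitely many $\gamma$ suffice, and the lemma also holds for germs.

Now fix a presentation, and let $\Cu(E)$ be the sheaf of $(0,*)$-currents with values in $E=\oplus E_j$. A $(0,j+q)$-current with values in $E_j$ has {\it degree} $q$, and we use the sign conventions of the corresponding superstructure, \cite{AW1}. The complex $(\Cu(E),\nabla)$ is bounded and fine, and its only cohomology sheaf is $\F$ in degree $0$. In particular, a closed current of degree $-1$ on any open set is exact there.

Let $Z_j$ be the set where $\F$ has projective dimension at least $j$. Outside $Z_j$ the map $f_j$ has locally constant rank and $\Ker f_j=\im f_{j+1}$ pointwise. We have $\codim Z_j\ge j$, and the components of codimension $j$ are associated varieties, \cite[Ch.~20]{Eis}. Hence
\begin{equation}\label{ass}
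\codim(V\cap Z_j)>j\quad\text{if $V$ contains no associated variety.}
\end{equation}
This applies to $V=\{h=0\}$ when $h$ is a nonzerodivisor on $\F$.

Let $\sigma_j$ be the minimal inverse of $f_j$ and put $\alpha_j=\dbar\sigma_j$. These are smooth outside $Z_j$. By \cite{AW1} and \cite{AW2}, $R_0=0$ and
$$
R_j=\lim_{\epsilon\to0}\dbar\chi_\epsilon\w\sigma_j\alpha_{j-1}\cdots\alpha_1
$$
is pseudomeromorphic, where $\chi_\epsilon$ cuts off $Z_1=\supp\F$. Moreover,
\begin{equation}\label{rprop}
f^*R=0,\qquad R_j=\alpha_jR_{j-1}\ \text{ outside } Z_j.
\end{equation}
The first equality holds because $\sigma_j$ takes values in $(\Ker f_j)^\perp$. Finally, there is a current $U$ with values in $\Hom(E,E)$ such that
\begin{equation}\label{homot}
V-RV_0=\nabla(UV)
\end{equation}
for each smooth $\nabla$-closed $V$ with $E_0$-component $V_0$.

\begin{lma}\label{dim}
Let $Q=\sum_{j\ge1}Q_j$ be pseudomeromorphic in $\Omega\times Y$, where $Q_j$ has values in $E_j$ and antiholomorphic degree at most $j+d$. Assume that $Q_j=\alpha_jQ_{j-1}$ outside $Z_j\times Y$, with $Q_0=0$. If $Q$ is supported on an analytic set $V$ with $\codim(V\cap(Z_j\times Y))>j+d$ for all $j$, then $Q=0$.
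\end{lma}

\begin{proof}
If $Q_{j-1}=0$, then $Q_j$ is supported on $V\cap(Z_j\times Y)$, and the dimension principle applies.
\end{proof}

By \eqref{ass} and \eqref{rprop} we get, cf.\ \cite{AW2},
\begin{equation}\label{sep}
\1_VR=0\quad\text{if $V$ contains no associated variety.}
\end{equation}

The next lemma rests on the argument for uniqueness of Coleff-Herrera currents in \cite{A3}.

\begin{lma}\label{unique}
Let $Q$ be pseudomeromorphic, of degree $0$, and locally $\nabla$-exact. If $Q_i=0$ for $i<j$, then $Q_j$ takes values in $\im f_{j+1}$ outside $Z_{j+1}$. If $f^*Q=0$, then $Q=0$.
\end{lma}

\begin{proof}
The first statement is trivial for $j=0$, so let $j\ge1$. Outside $Z_{j+1}$ we replace $E_j$ by $E_j/\im f_{j+1}$ and the higher bundles by $0$. This is again a resolution of $\F$, and we must show that now $Q_j=0$.

We have $f_jQ_j=\dbar Q_{j-1}=0$, and $f_j$ is pointwise injective outside $Z_j$. Thus $Q_j$ is supported on $Z_j$. By the dimension principle it is enough to work near a point where $Z_j=\{w=0\}$ in coordinates $(z,w)\in\C^{N-j}\times\C^j$. Write $Q=\nabla V$. Outside $Z_j$ the current $V$ is closed of degree $-1$, so $V=\nabla W$ there. Let $\chi(w)$ be a cutoff function that is $1$ near $0$. Replacing $V$ by $V-\nabla((1-\chi)W)$, we may assume that $V$ has compact support in $w$. Now $Q_j=-\dbar V_j$, and $\pi_*(w^\gamma V_j\w dw)=0$ since $V_j$ has bidegree $(0,j-1)$. Lemma~\ref{moments} gives $Q_j=0$.

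If $f^*Q=0$, then $Q_j$ is also orthogonal to $\im f_{j+1}$. So it is supported on $Z_{j+1}$, and vanishes by the dimension principle. The second statement follows by induction on $j$.
\end{proof}

\section{Forms with values in a coherent sheaf}\label{forms}

An {\it $\F$-valued current} $\phi$ on an open set in $X$ is a rule that assigns to each presentation over an open subset a pseudomeromorphic section of $\Cu(E)$, denoted $R\phi$. We require that the rule is compatible with restriction, and that $R\phi$ is annihilated by the ideal $\I$ of $X$. These rules form a graded sheaf, with differential $R\,\dbar\phi=-\nabla(R\phi)$.

Given two embeddings of $X$, there is locally a holomorphic map between the ambient spaces that extends the identity of $X$. The pullbacks of a smooth $(0,*)$-form under two such maps agree modulo $\I$, $\bar\I$ and $d\bar\I$, and all of these annihilate $R\phi$. So a smooth form given in one embedding acts on $\F$-valued currents. The same applies to smooth forms on $X\times Y$, where $Y$ is a manifold.

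Since $\I R=0$, each section $e$ of $\F$ defines an $\F$-valued current. So does each meromorphic section. Indeed, if $e/h=e'/h'$, then $(1/h)Re$ and $(1/h')Re'$ agree outside $\{hh'=0\}$, and by \eqref{sep} neither has mass on that set. In this way we regard smooth and semi-meromorphic forms as $\F$-valued currents.

For $\eta\in\C^N$ put
$$
b=\frac{\sum\bar\eta_i\,d\eta_i}{2\pi i|\eta|^2},\qquad B_l=b\w(\dbar b)^{l-1},\qquad B=B_1+\cdots+B_N.
$$
The coefficients of the $d\eta_I$ in $B_l$ are almost semi-meromorphic $(0,l-1)$-forms. We call them {\it Bochner-Martinelli coefficients}.

A {\it chain} $\Gamma$ of length $\nu\ge1$ over an open set $X'\subset X$ consists of a section $e$ of $\F$ and, for $1\le i\le\nu$, the following data:
\begin{itemize}
\item an open set $Y_i\subset\C^{N_i}$ and a pseudomeromorphic $(0,m_i)$-current $\mu_i$ on $Y_i$;
\item a Bochner-Martinelli coefficient $\beta_i$ in $\C^{N_i}$ of bidegree $(0,b_i)$, with $b_i+m_i<N_i$;
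\item a holomorphic map $\psi_i\colon Y_{i+1}\to\C^{N_i}$, where $Y_{\nu+1}=X'$.
\end{itemize}
Put $Y=Y_\nu\times\cdots\times Y_1$. For each presentation we extend $\psi_\nu$ locally to $\Omega$, and define on $\Omega\times Y$ the current
\begin{equation}\label{chain}
R\Gamma=\beta_\nu(y_\nu-\psi_\nu(z))\w\cdots\w\beta_1(y_1-\psi_1(y_2))\w\big(Re(z)\otimes\mu_\nu\otimes\cdots\otimes\mu_1\big).
\end{equation}
It has no mass on the sets where the $\beta_i$ are singular, so it does not depend on the extension of $\psi_\nu$. A chain of length $0$ is a meromorphic section $e/h$, with $Y$ a point. In all cases
\begin{equation}\label{degree}
(R\Gamma)_j\ \text{ has antiholomorphic degree at most }\ j+\dim Y-\nu.
\end{equation}

Let $\xi$ be a smooth $(0,*)$-form on $X'\times Y$ with compact support in $Y$. Then
\begin{equation}\label{integral}
R\phi=\int_Y\xi\w R\Gamma\w dy
\end{equation}
defines an $\F$-valued current $\phi$. We let $\Sh$ be the sheaf of $\F$-valued currents that are locally finite sums of such integrals. It is a module over the smooth forms and contains the semi-meromorphic forms. By Lemma~\ref{dim} it vanishes in negative degrees. From \eqref{sep} and \eqref{chain} we get
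\begin{equation}\label{sep2}
\1_VR\phi=0\quad\text{if $\phi\in\Sh$ and $V$ contains no associated variety.}
\end{equation}

\section{A Koppelman formula}

Fix a presentation in a ball $\Omega\subset\C^N$, and a smaller concentric ball $\Omega_0$. Let $z\in\Omega_0$, $\zeta\in\Omega$ and $\eta=\zeta-z$. We discard the differentials $dz_i$, and let $\delta_\eta$ be interior multiplication by $2\pi i\sum\eta_i\,\partial/\partial\zeta_i$. Then $(\delta_\eta-\dbar)B=1$ where $\eta\ne0$.

We need two objects from \cite{A2} and \cite[Section~5]{AW1}; see also \cite{AS}. The first is a smooth form $g=g_{0,0}+\cdots+g_{N,N}$ with $(\delta_\eta-\dbar)g=0$, which is holomorphic in $z$ and has compact support in $\zeta$. The second is a Hefer form $H=\sum H_m$, where $H_m$ is a holomorphic $(m,0)$-form with values in $\Hom(E_m,E_0)$, and $\delta_\eta H=Hf(\zeta)-f_1(z)H^1$ for some holomorphic $H^1$. They can be chosen so that
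\begin{equation}\label{division}
e(z)\equiv\int_\zeta g\w HRe\mod f_1\Ok(E_1),\qquad e\in\Ok(\Omega,E_0).
\end{equation}

Let $R'$ come from a second presentation, in $\Omega'$, of an open subset of $X\cap\Omega_0$. Working locally, choose $\psi\colon\Omega'\to\Omega_0$ extending the identity of $X$. Substitute $z=\psi(z')$ in $B$, $g$ and $H$, and let $\Delta\subset\Omega'\times\Omega$ be the graph of $\psi$. The constant sections $e$ of $E_0$ are sections of $\F$, so $\rho e=R'e$ defines a current $\rho$ with values in $\Hom(E_0,E')$. We have $\nabla'\rho=0$ and $\rho f_1(\psi(z'))=0$.

For a pseudomeromorphic $E$-valued current $T$ on $\Omega\times Y$, define on $\Omega'\times\Omega\times Y$
$$
p(T)=\big[g\w\rho HT\big]_N,\qquad k(T)=\big[B\w g\w\rho HT\big]_N.
$$
Here $\rho HT$ is a smooth matrix applied to $\rho\otimes T$, and $[\ ]_N$ is the part of degree $N$ in $d\zeta$. The properties of $\rho$ and $H$ give $(\nabla'+\delta_\eta)(\rho HT)=\rho H\nabla T$. Since $\delta_\eta$ contributes nothing in degree $N$, the current
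\begin{equation}\label{lam}
\Lambda(T)=p(T)-\nabla'k(T)-k(\nabla T)
\end{equation}
vanishes outside $\Delta$. As $k(T)$ and $k(\nabla T)$ have no mass on $\Delta$, it follows that
\begin{equation}\label{lam2}
\Lambda(T)=\lim_{\epsilon\to0}\big((1-\chi_\epsilon)p(T)+\dbar\chi_\epsilon\w k(T)\big),\qquad\chi_\epsilon=\chi(|\eta|^2/\epsilon).
\end{equation}
Hence $\Lambda$ commutes with multiplication by smooth $(0,*)$-forms, with tensor products by currents in further variables, and with integration over $Y$. Moreover, $\Lambda(T)$ inherits both properties \eqref{rprop} from $R'$.

\begin{prop}\label{key}
For every chain $\Gamma$ we have $\Lambda(R\Gamma)=[\Delta]\w R'\Gamma$.
\end{prop}

The right hand side is the direct image of $R'\Gamma$ under the embedding of $\Omega'\times Y$ as $\Delta\times Y$.

\begin{proof}
Let $Q$ be the difference of the two sides. It is supported on $\Delta\times Y$.

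First let $\Gamma=e$ be holomorphic, and apply \eqref{lam} to $T=R\zeta^\gamma e$. We have $\nabla T=0$, and $\int_\zeta p(T)=R'(\zeta^\gamma e)$ by \eqref{division}. Therefore
$$
\int_\zeta\zeta^\gamma Q=-\nabla'\int_\zeta k(T).
$$
This current is pseudomeromorphic, exact, of degree $0$, and annihilated by $(f')^*$. So it vanishes by Lemma~\ref{unique}, and $Q=0$ by Lemma~\ref{moments}.

In general, $Q_j=\alpha'_jQ_{j-1}$ outside $Z'_j\times\Omega\times Y$. By \eqref{degree} and \eqref{lam2}, $Q_j$ has antiholomorphic degree at most
\begin{equation}\label{qdeg}
j+N+\dim Y-\nu.
\end{equation}
If $\Gamma=e/h$, the first case shows that $Q$ is supported on $\Delta\cap\{h=0\}$. By \eqref{ass} the part of this set over $Z_j'$ has codimension greater than $j+N$. So $Q=0$ by Lemma~\ref{dim}.

For $\nu\ge1$ we use induction. Consider a point where $y_i\ne\psi_i(y_{i+1})$ for some $i$, with $y_{\nu+1}=\zeta$. Near it $\beta_i$ is smooth and
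$$
R\Gamma=\pm\beta_i\w(R\widetilde\Gamma\otimes\tau).
$$
Here $\widetilde\Gamma$ is the chain of length $\nu-i$ given by $e$ and the data with indices greater than $i$, and $\tau$ is a current in $y_1,\ldots,y_i$. The same formula holds for $R'$, so $Q=0$ near the point by the induction hypothesis. Thus $Q$ is supported on the set where $\zeta=\psi(z')$ and $y_i=\psi_i(y_{i+1})$ for all $i$. The part of this set over $Z'_j$ has codimension at least $j+N+\dim Y$, which exceeds \eqref{qdeg}. Lemma~\ref{dim} gives $Q=0$.
\end{proof}

For an $\F$-valued current $\phi$ on $X\cap\Omega$, define $K\phi$ and $P\phi$ on $X\cap\Omega_0$ by
$$
R'K\phi=\int_\zeta k(R\phi),\qquad R'P\phi=\int_\zeta p(R\phi).
$$
As in Section~\ref{forms}, these do not depend on the choice of $\psi$. We call $K$ a {\it Koppelman operator}. Since $g$ and $H$ are holomorphic in $z$, $P\phi$ is a holomorphic section of $\F$ if $\phi$ has degree $0$, and it is zero in other degrees.

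\begin{prop}\label{kopp}
The operator $K$ maps $\Sh^q$ to $\Sh^{q-1}$, and
\begin{equation}\label{koppf}
\phi=\dbar K\phi+K\dbar\phi+P\phi,\qquad\phi\in\Sh.
\end{equation}
The map $\phi\mapsto R\phi$ is injective on $\Sh$ for each presentation.
\end{prop}

\begin{proof}
By a partition of unity in $\zeta$ we may assume that $\phi$ is given by \eqref{integral}, with a chain of length $\nu$. In $k(R\phi)$, the form $H_m$ is multiplied only by those $B_l$ with $l+m\le N$. So $K\phi$ is a sum of integrals of chains of length $\nu+1$. In these, $Y_{\nu+1}\subset\Omega$, the map $\psi_{\nu+1}$ is the embedding, $\beta_{\nu+1}$ is a coefficient of $B_l$, and $\mu_{\nu+1}$ is an entry of $R_me$, or of $(1/h)R_me$ if $\nu=0$.

Multiply the identity in Proposition~\ref{key} by $\xi\w dy$, and integrate over $y$ and $\zeta$. This gives
\begin{equation}\label{recover}
R'\phi=\int_\zeta\Lambda(R\phi).
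\end{equation}
Now \eqref{koppf} follows from \eqref{lam}. Since $\Omega$ can be an arbitrarily small ball around a given point, \eqref{recover} also proves the injectivity.
\end{proof}

For $\F=\Ok_X$ of pure dimension, the counterpart of the next lemma is proved in \cite{AL}.

\begin{lma}\label{smooth}
If $\F$ is regular at $x\in X\cap\Omega_0$ and $\phi\in\Sh$ is smooth near $x$, then $K\phi$ is smooth near $x$.
\end{lma}

\begin{proof}
By Proposition~\ref{kopp} we may take $R'=R$ and $\psi$ the identity. The claim is clear if $\phi$ vanishes near $x$, since $B$ is smooth off the diagonal. So assume that $\phi$ is smooth with small support, and that $Z=\supp\F=\{w=0\}$ there, in coordinates $(s,w)\in\C^n\times\C^p$.

We have $R_j=0$ for $j<p$, and $Z_{p+1}$ is empty near $x$. The image of $R_p$ in $E_p/\im f_{p+1}$ is $\dbar$-closed, so its moments in Lemma~\ref{moments} are holomorphic in $s$. It is therefore a holomorphic combination of finitely many of the currents
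$$
\tau_\gamma(w)=\dbar(1/w_1^{\gamma_1})\w\cdots\w\dbar(1/w_p^{\gamma_p}).
$$
By \eqref{rprop}, $R$ is a combination of these with smooth coefficients.

Write $z=(s,w)$ and $\zeta=(s',w')$. Taylor expansion in $w$ and $w'$ gives, off the diagonal, a finite sum
\begin{equation}\label{taylor}
k(R\phi)=\sum R(z)\,w^\alpha c_{\alpha\gamma}(s,s')\w\tau_\gamma(w')\w d\zeta.
\end{equation}
Each $c_{\alpha\gamma}$ is a smooth combination of restrictions to $Z\times Z$ of holomorphic derivatives of Bochner-Martinelli coefficients. Blow up the diagonal in $Z\times Z$, and let $t=0$ be a local equation of the exceptional divisor. Then $\eta=t\eta'$ with $\eta'\ne0$. A coefficient of $B_l$ is $|\eta|^{-2l}$ times a form that is divisible by $\bar t^{\,l}$, and each holomorphic derivative produces at most one more factor $\bar\eta_i/|\eta|^2$. So $c_{\alpha\gamma}$ is a smooth form divided by a power of $t$.

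With $c_{\alpha\gamma}$ taken as a principal value, neither side of \eqref{taylor} has mass on the diagonal, so \eqref{taylor} holds everywhere. The functions $s$ and $t$ are part of a coordinate system on the blow-up. Hence the integral of $c_{\alpha\gamma}$ over $s'$ is smooth in $s$, and $RK\phi$ is $R$ applied to a smooth form.
\end{proof}

\section{Structure forms and Cohen-Macaulay sheaves}

\begin{prop}\label{cm}
Let $\F$ be Cohen-Macaulay of codimension $p$ at $0$, and let \eqref{resol} have length $p$. Let $T$ be a $\dbar$-closed germ of a pseudomeromorphic $(0,p+q)$-current with values in $E_p$, where $q\ge1$. Assume that $f_pT=0$ and that $T$ has the SEP on $\supp\F$. Then $T=\dbar V$ for a pseudomeromorphic $V$ that has these two properties as well.
\end{prop}

\begin{proof}
The module $M=\Ok_0(E_p^*)/\im f_p^t$ is Cohen-Macaulay and has the same support as $\F$. Choose coordinates $(z,w)\in\C^n\times\C^p$ in which this support meets $\{z=0\}$ only at $0$. Then $M$ is finite and free over $A=\Ok_{\C^n,0}$, and it is annihilated by Weierstrass polynomials $P_i(z,w_i)$, $1\le i\le p$.

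A pseudomeromorphic germ $T$ with $f_pT=0$ is the same thing as an $\Ok_0$-linear map $m\mapsto T(m)$ from $M$ to the scalar pseudomeromorphic germs. Put
$$
L_T(m)=\pi_*(T(m)\w dw).
$$
This is an $A$-linear map from $M$ to the pseudomeromorphic germs on $\C^n$, and it determines $T$ by Lemma~\ref{moments}. We claim that every such map $L$ arises in this way.

For a pseudomeromorphic germ $\tau$ on $\C^n$ let
$$
\Theta\tau=\dbar\frac1{P_p}\w\cdots\w\dbar\frac1{P_1}\w(\tau\otimes1),
$$
where $\dbar(1/P)\w\mu=\lim\dbar\chi(|P|^2/\epsilon)\w\mu/P$. This current is pseudomeromorphic, \cite{AW2}, and supported on $\{P_1=\cdots=P_p=0\}$. Let $a$ be holomorphic. Stokes' theorem in $w_p,\ldots,w_1$ successively shows that, after normalizing $\Theta$ by a constant,
$$
\pi_*(a\,\Theta\tau\w dw)=\langle a\rangle\tau,\qquad\langle a\rangle=\frac1{(2\pi i)^p}\oint\frac{a\,dw}{P_1\cdots P_p}.
$$
The pairing $\langle aa'\rangle$ on the free $A$-module $\Ok_0/(P_1,\ldots,P_p)$ is perfect. Let $a_i$ and $a^i$ be dual bases, and put $T(m)=\sum a^i\,\Theta L(a_im)$. Then $\pi_*(aT(m)\w dw)=L(am)$ for all $a$. By Lemma~\ref{moments}, $T$ is $\Ok_0$-linear, and the claim follows.

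The correspondence $T\mapsto L_T$ commutes with $\dbar$ up to sign, and takes $\1_{\pi^{-1}W}$ to $\1_W$. So by Lemma~\ref{moments}, $T$ has the SEP if and only if the values of $L_T$ have it. Since $M$ is free, the proposition is reduced to the case of scalar currents with the SEP on $\C^n$. That case is \cite[Proposition~1.5]{AS}.
\end{proof}

From now on $X$ is reduced of pure dimension $n$, and $\F=\Ok_X$. We write $R$ for $R1$, and put $p=N-n$. By \cite[Section~3]{AS}, $R\w dz$ is the direct image of an almost semi-meromorphic {\it structure form} $\omega=\sum\omega_r$ on $X$. It is smooth on $X_{reg}$, and $\omega_r$ has bidegree $(n,r)$ and values in $E_{p+r}$. For $\phi\in\W$, the current $R\phi\w dz$ is the direct image of $\phi\w\omega$, with the sign that makes $R\phi$ the usual product for smooth $\phi$. If $\phi$ satisfies $-\nabla(R\phi)=R\psi$ outside an analytic set $V$ of positive codimension in $X$, and $\psi\in\W$, then
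\begin{equation}\label{boundary}
\nabla(R\phi)+R\psi=\1_V\nabla(R\phi)=-\lim_{\epsilon\to0}\dbar\chi_\epsilon\w R\phi.
\end{equation}

Fix $x\in X$ and a {\it minimal} presentation $E^\circ$, that is, a minimal resolution in a minimal embedding at $x$, of codimension $p^\circ$. After holomorphic changes of coordinates and frames, any other presentation at $x$ has the form
\begin{equation}\label{split}
E=(E^\circ\otimes\Lambda\C^m)\oplus E''.
\end{equation}
Here $\Lambda\C^m$ is the Koszul complex of the extra coordinates $t_1,\ldots,t_m$, and $E''$ is split exact; see \cite[Section~3]{AL} and \cite[Theorem~20.2]{Eis}. Let $\dbar(1/t)$ be the residue current of the Koszul complex. The following is a special case of L\"ark\"ang's comparison formula, \cite{L}.

\begin{lma}\label{compare}
Outside $Z_{p+1}$, the current $R_p$ is the orthogonal projection of $R^\circ_{p^\circ}\otimes\dbar(1/t)$ onto $(\im f_{p+1})^\perp$.
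\end{lma}

\begin{proof}
By \eqref{homot}, both $R$ and $R^\circ\otimes\dbar(1/t)$ are cohomologous to $1$. Their components below $p$ vanish. Apply Lemma~\ref{unique} to the difference, and use that $f^*R=0$.
\end{proof}

If $X$ is Cohen-Macaulay at $x$, then $x\notin Z_{p+1}$. So by Lemma~\ref{compare} and \eqref{rprop}, $R$ and $R^\circ\otimes\dbar(1/t)$ are smooth multiples of each other. In view of \eqref{boundary}, a single presentation then suffices in the definition of $\D$.

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{one}]
(a) The conditions are necessary by \eqref{rprop}. Conversely, if $\nabla T=0$, then $T$ is locally cohomologous to a section $\phi$ of $\Ok(E_0)$, and hence to $R\phi$ by \eqref{homot}. If also $f^*T=0$, then $T=R\phi$ by Lemma~\ref{unique}. The class of $\phi$ in $\F$ is unique, so the local solutions patch.

(b) Clearly (1) implies (2). Let $\phi=e/h$ and assume (2). By (a), $R\phi=Re'$ with $e'$ holomorphic. Multiplying by $h$ and using \eqref{sep}, we get $R(e-he')=0$. Thus $\phi=e'$.

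Put $S=\nabla(R\phi)=-\lim\dbar\chi_\epsilon\w Re/h$. If $\xi f_{j+1}=0$, then $\xi S_j=\pm\dbar(\xi R_j\phi)$, so (2) implies (3). Now assume (3). Outside $Z_{j+1}$ the $\xi$ span the dual of $E_j/\im f_{j+1}$, and $f^*S=0$. Hence $S_j$ is supported on $Z_{j+1}\cap\{h=0\}$. By \eqref{ass} this set has codimension greater than $j+1$, while $S_j$ has bidegree $(0,j+1)$. So $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\A$ be the smallest graded subsheaf of $\Sh$ that contains the smooth forms and is preserved by multiplication by smooth forms and by all Koppelman operators. The injectivity is part of Proposition~\ref{kopp}, and (ii) is \eqref{sep2}.

By Lemma~\ref{smooth}, the sections of $\A$ that are smooth at all regular points form a subsheaf with the defining properties of $\A$. So this subsheaf is $\A$, which gives (i).

Let $\phi\in\Sh^q$ and suppose that $\nabla(R\phi)=0$ for one presentation. Form $K$ from this presentation. Then $K\dbar\phi=0$, so \eqref{koppf} gives $\phi=P\phi$ if $q=0$, and $\phi=\dbar K\phi$ if $q\ge1$. The converse implications are trivial, so (iii) holds.

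If $\phi$ and $\dbar\phi$ are in $\A$, then so is $\dbar K\phi=\phi-P\phi-K\dbar\phi$. Hence $\{\phi\in\A;\ \dbar\phi\in\A\}$ also has the defining properties of $\A$, and $\dbar\A\subset\A$. Exactness follows from \eqref{koppf}. This proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
The complex $\D$ is fine, and the kernel of $\dbar_X$ on $\D^0$ is $\Ok_X$ by Theorem~\ref{one}(a).

Suppose that $X$ is Cohen-Macaulay at $x$, and hence near $x$. Use a resolution of length $p$. Then $\phi\mapsto R\phi$ identifies $\W$ with the sheaf of $E_p$-valued pseudomeromorphic currents $T$ that have the SEP on $X$ and satisfy $f_pT=0$. This is the isomorphism $\W\simeq\Hom(\omega_X^n,\W_X^{n,*})$ of \cite{AL}, since the Barlet sheaf $\omega_X^n$ is the cokernel of $f_p^t$. So $\D$ is exact by Proposition~\ref{cm}.

Now suppose that $\Ok_{X,x}$ has depth $d<n$. Then $d\ge1$. For a presentation in $\C^N$ put $\ell=N-d$ and $r=\ell-p\ge1$. Notice that $x\notin Z_{\ell+1}$ and that $Z_{p+1}\subset X_{sing}$. Let $\m$ be the maximal ideal at $x$, and write $\Res(Ru)=\1_{\{x\}}\nabla(Ru)$.

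\smallskip
{\it Step 1: a uniform bound on the poles.}
The maps $f_j^\circ$ with $j>p^\circ$ have constant rank on $X_{reg}$. Choose a smooth modification $\pi\colon\widetilde X\to X$ near $x$, and a divisor $D$ with simple normal crossings that contains $\pi^{-1}X_{sing}$ and the exceptional set. We can arrange that $\pi^*\m$ is locally principal, that $\pi^*\omega^\circ$ is semi-meromorphic with poles in $D$, and that the kernels and images of these maps extend across $D$ as holomorphic subbundles.

In any other presentation, the restriction to $X$ of $f_j$, $j>p$, is by \eqref{split} a direct sum of copies of these maps and of constant maps. Hence the orthogonal projection onto $\im f_j$ is smooth on $\widetilde X$. Moreover, $\sigma_j$ is semi-meromorphic on $\widetilde X$, with a pole along $D$ whose order is bounded in terms of $E^\circ$ alone. By Lemma~\ref{compare} and \eqref{rprop}, all structure forms at $x$ are semi-meromorphic near $\pi^{-1}(x)$, with poles along $D$ of uniformly bounded order.

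\smallskip
{\it Step 2: a nonzero residue.}
In this step we use the minimal presentation, which has length $\ell$, and take $x=0$. Let $\Lambda_i=\Lambda^i\C^N$ be the Koszul complex of $z$. Choose a surjection from the cokernel of $f_\ell^t$ onto $\C=\Ok_0/\m$. Since the dual of the Koszul complex resolves $\C$, the surjection lifts to a morphism of the dual complexes. Transposing, we get a morphism of complexes $a_i\colon\Lambda_{d+i}\to E_i$ with $a_\ell(0)\ne0$.

Let $v=\sum v_i$ be the Bochner-Martinelli solution of $\nabla v=1$ in the Koszul complex outside $0$. With suitable signs, $V=\sum\pm a_iv_{d+i}$ is smooth and $\nabla$-closed outside $0$. Let $c$ be the restriction of $V_0$ to $X$, which is an almost semi-meromorphic $(0,d-1)$-form. By \eqref{homot}, $Rc$ is cohomologous to $V$ outside $0$. Let $\xi\in E_\ell^*$, and let $\chi$ be a cutoff function that is $1$ near $0$. Then
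$$
\int\xi\Res(Rc)\w dz=\pm\int\dbar\chi\w\xi V_\ell\w dz=\pm(2\pi i)^N\xi a_\ell(0)
$$
by the Bochner-Martinelli formula. Thus $\Res(Rc)\ne0$.

Let $\Theta$ be the set of test functions on $\widetilde X$ whose supports avoid both $D_{sing}$ and the components of $D$ that are not contained in $\pi^{-1}(x)$. Locally, $\1_{\pi^{-1}(x)}\dbar\,\pi^*(c\w\omega)$ is a sum of smooth forms times currents $\dbar(1/t_i^{k_i})\prod_{j\ne i}t_j^{-k_j}$, with $\{t_i=0\}\subset\pi^{-1}(x)$. So it has no mass on the avoided sets. Hence $\Res(R\theta c)\ne0$ for some $\theta\in\Theta$.

\smallskip
{\it Step 3: a closed form in $\D$.}
Consider the forms $u=a\theta c$, where $a\in\m^k$ and $\theta\in\Theta$. They belong to $\W^{d-1}$, are smooth outside $x$, and vanish near $X_{sing}\setminus\{x\}$. By Step~1 there is a $k$ for which $u\w\omega$ is smooth on $\widetilde X$ for all such $u$ and all $\omega$, so that there is no residue. By Step~2 there is therefore a largest $k$ such that $\Res(Ru)\ne0$ for some such $u$ and some presentation. Fix this $u$, and let $\phi\in\W^d$ be the almost semi-meromorphic extension of $\dbar u$.

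Take any presentation at $x$, and put $S=\Res(Ru)=\nabla(Ru)+R\phi$. The component $S_j$ has bidegree $(0,j+d)$, so only $S_\ell$ can be nonzero. By the maximality of $k$ we have $\m S=0$. Hence $S\w dz$ is a vector $v\in E_\ell$ times the point mass at $x$.

Now $\nabla(R\phi)=\nabla S=f_\ell S$ is supported at $x$. By \eqref{boundary}, both $S$ and $\nabla(R\phi)$ are annihilated by $f^*$. Thus
$$
f_{\ell+1}^*(x)v=0,\qquad f_\ell^*(x)f_\ell(x)v=0.
$$
The second equality gives $f_\ell(x)v=0$, that is, $\nabla(R\phi)=0$. So $\phi\in\D^d$ and $\dbar_X\phi=0$.

\smallskip
{\it Step 4: the residue depends on the metric.}
Fix a presentation with $v\ne0$. The image of $f_\ell$ extends to a subbundle $L$ of $\pi^*E_{\ell-1}$. By a partition of unity we may assume that the support of $\theta$ is so small that a constant subspace $C\subset E_{\ell-1}$ is complementary to $L$ over it. Step~3 still applies, since $k$ is unchanged. As $x\notin Z_{\ell+1}$ and $v\perp\im f_{\ell+1}(x)$, there is a holomorphic section $\xi$ of $E_\ell^*$ with $\xi f_{\ell+1}=0$ and $\xi(x)v\ne0$.

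Write $E_{\ell-1}=C\oplus C'$ with $C'$ constant. For $s>0$ give $E_{\ell-1}$ the metric $s|\cdot|_C^2+|\cdot|_{C'}^2$, and keep the other metrics. Let $R^s$ and $\omega^s$ be the resulting current and structure form, and let $\Pi_s$ be the orthogonal projection with kernel $L$. As $s\to0$, $\Pi_s$ converges in $C^\infty$ near $\supp\theta$ to the projection onto $C$ along $L$, which is holomorphic.

We have $R^s_j=R_j$ for $j<\ell-1$. So Lemma~\ref{unique} gives $\omega^s_{r-1}=\Pi_s\omega_{r-1}$ on $X_{reg}$. There we also have $\xi=\xi\sigma_\ell f_\ell$ and $\Pi_s\dbar\omega_{r-1}=\pm\Pi_sf_\ell\omega_r=0$. Hence
$$
\xi\omega_r^s=\pm\xi\sigma_\ell\,\dbar\omega^s_{r-1}=\pm\xi\sigma_\ell\,\dbar\Pi_s\w\omega_{r-1}.
$$
Thus $u\w\xi\omega_r^s$ has a fixed denominator on $\widetilde X$, and its numerator tends to $0$ in $C^\infty$. If we put $J(R)=\int\xi\Res(Ru)\w dz$, it follows that
\begin{equation}\label{jump}
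J(R)\ne0,\qquad\lim_{s\to0}J(R^s)=0.
\end{equation}

\smallskip
{\it Step 5: conclusion.}
Assume that $\D$ is a resolution near $x$. Then $\phi=\dbar_Xu'$ with $u'\in\D^{d-1}$ in a neighborhood $G$ of $x$ on which $\D$ is exact. The difference $u''=u-u'$ is a closed section of $\D$ on $G\setminus\{x\}$, and $\nabla(R^su'')=\Res(R^su)$ on $G$. Therefore
$$
J(R^s)=\pm\int\dbar\chi\w\xi(R^su'')_\ell\w dz,
$$
and the same holds for $R$. Since $\xi f_{\ell+1}=0$, the integral depends only on the $\nabla$-cohomology class of $R^su''$ outside $x$.

Multiplication by $R$ and by $R^s$ are morphisms $\D\to\Cu(E)$ of bounded fine complexes. Both complexes have $\Ok_X$ as their only cohomology sheaf, and both morphisms induce the identity on it. So they induce the same map on the cohomology of sections over $G\setminus\{x\}$. Hence $J(R^s)=J(R)$ for all $s$, which contradicts \eqref{jump}.
\end{proof}

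The proof compares different metrics. We end by showing that solvability can fail even for one fixed presentation.

\begin{ex}\label{single}
Let $X=X_1\cup X_2\subset\C^3_z\times\C^3_w$, where $X_1=\{w=0\}$ and $X_2=\{z=0\}$. Let $\Lambda$ and $\Lambda'$ be the Koszul complexes of $z$ and $w$, with bases $e_I$ and $e'_I$ and differentials $\delta_z$ and $\delta_w$. The minimal resolution of $\Ok_X$ is $E_0=\C$ and
$$
E_j=\bigoplus_{a+b=j+1,\ a,b\ge1}\Lambda_a\otimes\Lambda'_b,\qquad j\ge1.
$$
Let the bases be orthonormal, except that
$$
\langle e_1\otimes e'_{123},\,e_{23}\otimes e'_{23}\rangle=\langle e_{123}\otimes e'_1,\,e_{23}\otimes e'_{23}\rangle=\tau
$$
for a small $\tau>0$. We construct an almost semi-meromorphic $(0,2)$-form $\phi$ such that $\nabla(R\phi)=0$, but $R\phi=-\nabla(Ru')$ has no solution $u'\in\W^1$ near $0$.

Put $\sigma=\sum\bar z_ie_i/|z|^2$. Where $z_i\ne0$, tensoring with $e_i/z_i$ defines a morphism from $\Lambda'$ to $E$ that lifts the identity. So by Lemma~\ref{unique}, on $X_1\setminus\{0\}$ the current $R_3$ is, up to sign, the projection of $\sigma\otimes e'_{123}\,\dbar(1/w)$ orthogonal to
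$$
\im f_4=(\delta_z\Lambda_2\otimes\Lambda_3')\oplus(\delta_z\Lambda_3\otimes\Lambda_2').
$$
The only term that the projection subtracts in the second summand is $\kappa\,\delta_ze_{123}\otimes e'_{23}$, where $\kappa=\tau\bar z_1^2/|z|^4+O(\tau^2)$. Since $R_4=\sigma_4\dbar R_3$, we get
$$
R_4=\big(\pm A\otimes e'_{123}\pm\dbar\kappa\ e_{123}\otimes e'_{23}\big)\w\dbar(1/w),\qquad A=\sigma\w\dbar\sigma+O(\tau).
$$
By homogeneity, $\dbar\kappa$ and the three components $A_i$ are $(0,1)$-forms on $\mathbb P^2$ with values in $\Ok(-2)$.

For small $\tau$ the twelve forms $z_jA_i$ and $z_j\dbar\kappa/\tau$ are linearly independent. It is enough to check this in the limit $\tau=0$. There the $z_jA_i$ are independent and have denominator $|z|^4$, while each nonzero combination of the $z_j\dbar(\bar z_1^2/|z|^4)$ has denominator $|z|^6$. So there is a smooth $(0,1)$-form $u_1$ on $\mathbb P^2$, with values in $\Ok(-2)$, that has nonzero Serre pairing with $z_1\dbar\kappa$ and zero pairing with the other eleven forms.

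Regard $u_1$ as a form on $X_1$, extended by $0$ to $X_2$. For degree reasons $\Res(Ru_1)$ has values in $E_4$. By homogeneity it acts only on the linear terms in $z$ of a test function, and it does so by the pairings just mentioned. It is therefore a nonzero multiple of $e_{123}\otimes e'_{23}$ times $\partial\delta_0/\partial z_1$, where $\delta_0$ is the point mass. Hence $f_4\Res(Ru_1)$ is a nonzero multiple of $e_{23}\otimes e'_{23}\,\delta_0$. By symmetry there is a form $u_2$ on $X_2$ such that $u=u_1+u_2$ satisfies $f_4\Res(Ru)=0$. Let $\phi$ be the almost semi-meromorphic extension of $\dbar u$. As in Step~3, $\nabla(R\phi)=f_4\Res(Ru)=0$.

Suppose that $R\phi=-\nabla(Ru')$. Then $\nabla(R(u-u'))=\Res(Ru)$, and $u-u'$ is $\dbar$-closed on $X_1\setminus\{0\}$. Put $\xi=z_1(e_{123}\otimes e'_{23})^*$. It vanishes on $X_2$, and $\xi f_5=\pm z_1w_1$ vanishes on $X$. Therefore $\int\xi\Res(Ru)\w dz\w dw$ is a constant times
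$$
\int_{X_1}\dbar\chi\w\dbar(z_1\kappa)\w(u-u')\w dz,
$$
which is zero by Stokes' theorem. This contradicts the choice of $u_1$.
\end{ex}

\end{document}
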